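\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\arabic{section}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sect}[1]{\refstepcounter{section}\section*{\S\thesection\ \ #1}}

\title{Precise conditions for a vacuum vector to be a $\tau$ function in 2D quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A tau function of the $p$-reduced KP hierarchy that satisfies the string equation is a vacuum vector of a $W$ algebra. The converse fails at multicritical points. We show that it is restored, at every $(p,q)$ point, by adding very little. For arbitrary formal series, one further linear equation of fermionic type is enough, and so are the KP equations of weight at most $3p+1$. For vacuum vectors that are compactly supported superpositions of tau functions, the single KP equation implies the whole hierarchy. The last statement is an analogue of Novikov's conjecture for the string equation.
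\end{abstract}

\sect{Introduction}

The partition function of 2D quantum gravity has a nonlinear description and a linear one. In the first, it is a $\tau$ function of the $p$-reduced KP hierarchy satisfying the string equation. In the second, it is a vacuum vector of a $W$ algebra, which is the Virasoro algebra when $p=2$. Both descriptions figure in the Witten--Kontsevich theorem \cite{K}, and their equivalence for general $p$ was proposed in \cite{DVV,FKN1}. The passage from the first to the second was proved by Goeree \cite{Go} for $p=3$, and in general in \cite{FKN2,AvM}. Liu \cite{Liu} gave a recursion for the constants in the constraints. A closed formula for them is contained in earlier work of van de Leur \cite{vdL}; see also \cite{BM}. This direction of the equivalence is therefore settled.

The other direction depends on the point at which the series is expanded. At the topological point $(p,1)$ the constraints have a unique normalized solution \cite{LYZ,Zhou}, so the converse holds. It is stated without a restriction on the point in \cite{Liu09}. However, the constraints are linear and the hierarchy is not, and the converse fails as soon as the string equation has two solutions (Corollary~\ref{cor}). This already happens for pure gravity, $(p,q)=(2,3)$. Fukuma, Irie and Matsuo \cite{FIM} stressed that the constraints alone are incomplete, and they impose the entire KP hierarchy in addition. As far as we know, no smaller sufficient condition has been given at the general $(p,q)$ point.

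In this paper we give three conditions, each necessary and sufficient.
\begin{enumerate}
\item A formal vacuum vector is a $\tau$ function if and only if it satisfies one nontrivial linear equation of fermionic type (Theorem~\ref{fermi}).
\item A formal vacuum vector is a $\tau$ function if and only if it satisfies the KP equations of weight at most $3p+1$ (Theorem~\ref{finite}). The bound is independent of $q$, and only three of the linear constraints are needed. With Virasoro constraints alone, the bound must grow linearly in $p$.
\item A vacuum vector that is a compactly supported superposition of $\tau$ functions is itself a $\tau$ function if and only if it satisfies the single equation
\[(D_1^4+3D_2^2-4D_1D_3)\,\tau\cdot\tau=0 .\]
\end{enumerate}
The third statement is our main theorem (Theorem~\ref{main}). Its model is Novikov's conjecture, proved by Shiota \cite{Sh}, in which the same equation selects Jacobians among abelian varieties. We prove it for superpositions only, and not for all formal vacuum vectors.

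Several of our tools are classical. Theorem~\ref{fermi} uses the operators of Kac and Schwarz \cite{KS}. Theorem~\ref{finite} uses the fact that Virasoro symmetries raise the flows \cite{OS,DVV}. The main theorem uses the Stokes data of the string equation \cite{Mo} and the Liouville argument of isomonodromy theory \cite{JMU}. Lemma~\ref{deriv} is a form of \'Ecalle's rule that alien derivatives are derivations \cite{Ec}. Tau functions appear as eigenvectors of monodromy operators on conformal blocks in \cite{ILT}. The new step is that the KP equation alone forces a superposition to be such an eigenvector.

Section 2 fixes notation and recalls the known results that we use. Section 3 proves the two criteria for formal series. Section 4 proves the main theorem and gives an example. Section 5 contains the conclusions.

\sect{KP hierarchy}

Fix $p\ge2$ and put $x=z^p$, $\omega=e^{2\pi i/p}$. We work in $\C[[t]]=\C[[t_1,t_2,\dots]]$, and write
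\[\partial_n=\partial/\partial t_n,\qquad \xi(t,z)=\sum_{n\ge1} t_nz^n,\qquad [z^{-1}]=(z^{-1},z^{-2}/2,z^{-3}/3,\dots).\]
The point of expansion is recorded by a polynomial $V(z)=\sum a_nz^n$ with $a_n=0$ for $p\mid n$. The KP times are $T_n=t_n+a_n$. Except in Theorem~\ref{finite}, we assume that
\[N=\deg V=p+q,\qquad q\ge1,\qquad \gcd(p,q)=1 ,\]
and call this a $(p,q)$ point. The lower coefficients of $V$ are otherwise arbitrary.

The wave function of a series $f\in\C[[t]]$ is
\[\Psi_f(z)=z^{(1-p)/2}e^{V(z)+\xi(t,z)}f(t-[z^{-1}]).\]
Its Taylor coefficients in $t$ lie in $z^{(1-p)/2}e^{V(z)}\C((z^{-1}))$. Let $W_f$ be their linear span. The \emph{degree} of an element of $W_f$ is the degree of its Laurent factor. If $f(0)=1$, then
\[\psi_j=\partial_1^j\Psi_f|_{t=0}\qquad(j\ge0)\]
is monic of degree $j$. We use three known results.

\medskip\noindent
\textbf{(A)} (Sato's correspondence; see \cite{Di}.) A series $\tau$ with $\tau(0)=1$ is a KP $\tau$ function if and only if $W_\tau$ has no nonzero element of negative degree. In that case the $\psi_j$ form a basis of $W_\tau$, and $W_\tau$ determines $\tau$.

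\medskip\noindent
\textbf{(B)} (\cite{DN}; \cite[Theorems 2.1 and 3.1]{NZ}.) Put $F=\log\tau$, denote its derivatives by subscripts, and give $\partial_n$ weight $n$. The KP hierarchy is equivalent to a system $E_{ij}=0$, $i,j\ge2$, where $E_{ij}=E_{ji}$ is homogeneous of weight $i+j$ and
\begin{equation}\label{E}
E_{ij}=\frac{F_{ij}}{ij}-\frac{F_{1,i+j-1}}{i+j-1}+\cdots .
\end{equation}
The dots denote a polynomial in the $\partial_1^rF_k$, $r,k\ge1$, with no term linear in a second derivative. The values of the $\partial_1^rF_k$ at $t=0$, for $r\ge0$ and $k\ge1$, can be prescribed arbitrarily. We set $E_{1j}=E_{j1}=0$.

The first equation, $E_{22}=0$, is the KP equation. With Hirota derivatives $D_n$, it reads
\begin{equation}\label{KP}
\phi(D)\,\tau\cdot\tau=0,\qquad \phi(D)=D_1^4+3D_2^2-4D_1D_3 .
\end{equation}

\medskip\noindent
\textbf{(C)} For $n>0$ put $P_n=\partial_n$ and $P_{-n}=nT_n$, and put $P_0=0$. Define
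\[L_n=\frac12\sum_{i+j=n}:\!P_iP_j\!:,\qquad
\sum_nX_n(v)z^{-n}=\;:\!\exp\sum_{i\ne0}\frac{2\sinh(iv/2)}{i}P_iz^{-i}\!:.\]
Let $\M$ be the set of KP $\tau$ functions $\sigma$ with $\sigma(0)=1$ that satisfy the $p$-reduction $\partial_p\sigma=0$ and the string equation $L_{-p}\sigma=0$. By \cite{FKN2,AvM,vdL}, every $\sigma\in\M$ satisfies the $W$ constraints. In our notation they are
\begin{equation}\label{W}
X_{kp}(v)\,\sigma=\Big(\delta_{k,0}\frac{p\sinh(v/2)}{\sinh(pv/2)}+2\delta_{k,-1}\sinh(v/2)P_{-p}\Big)\sigma,\qquad k\ge-1 .
\end{equation}
A solution of \eqref{W} in $\C[[t]]$ is a \emph{vacuum vector}. The right side encodes the constants of \cite{Liu}. For instance, the coefficients of $v^2/2!$ and $v^4/4!$ at $k=0$ are $-(p^2-1)/12$ and $(p^2-1)(7p^2-3)/240$.

We shall use only the linearity of \eqref{W} and its coefficients of $v$ and $v^2$:
\begin{equation}\label{vir}
\partial_{kp}\sigma=0\quad(k\ge1),\qquad
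\Big(L_{kp}+\delta_{k,0}\frac{p^2-1}{24}\Big)\sigma=0\quad(k\ge-1).
\end{equation}

\sect{Constraint equations and two criteria for formal series}

We first transfer the two basic constraints to the wave function. No integrability is assumed.

\begin{lemma}\label{stable}
If $\partial_pf=L_{-p}f=0$, then
\[x\Psi_f=\partial_p\Psi_f,\qquad p\,\partial_x\Psi_f=(L_{-p}+pT_p)\Psi_f .\]
In particular $W_f$ is stable under $x$ and $\partial_x$.
\end{lemma}
\begin{proof}
The first identity is immediate. Put $\tilde f=f(t-[z^{-1}])$. In
\[L_{-p}=\sum_{k>p}kT_k\partial_{k-p}+\frac12\sum_{i+j=p}ijT_iT_j,\]
the substitution $t\mapsto t-[z^{-1}]$ replaces $kT_k$ by $kT_k-z^{-k}$. So $L_{-p}f=0$ gives
\[L_{-p}\tilde f=\Big(\sum_{n\ge1}z^{-n-p}\partial_n+\sum_{k<p}kT_kz^{k-p}-\frac{p-1}2z^{-p}\Big)\tilde f .\]
Commuting $L_{-p}+pT_p$ past $e^{V+\xi}$ adds $\sum_{k\ge p}kT_kz^{k-p}$ to the bracket. The result is $z^{1-p}\partial_z\Psi_f=p\,\partial_x\Psi_f$.

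Each Taylor coefficient of the right sides is a finite linear combination of Taylor coefficients of $\Psi_f$. This proves the last statement.
\end{proof}

The first criterion is linear.

\begin{theorem}\label{fermi}
Let $\tau(0)=1$ and $\partial_p\tau=L_{-p}\tau=0$. Then either $\tau\in\M$, or $W_\tau$ has elements of every degree in $\mathbb Z$. Consequently $\tau\in\M$ if and only if
\begin{equation}\label{h}
\operatorname{Res}_z\,h(z)\,e^{\xi(t,z)}\,\tau(t-[z^{-1}])=0
\end{equation}
for some nonzero $h\in\C((z^{-1}))$ independent of $t$.
\end{theorem}
\begin{proof}
The operators $x$ and $\partial_x$ raise the degree by exactly $p$ and $q$. So the set of degrees in $W_\tau$ is closed under adding $p$ and $q$. Since $\gcd(p,q)=1$, this set is $\mathbb Z$ if it is unbounded below.

Suppose it is bounded below. For $0\le r<p$, choose $w_r\in W_\tau$ of least degree $d_r\equiv r\pmod p$. Then $d_r\le r$, because $\psi_r\in W_\tau$. The $w_r$ form a $\C[x]$-basis of $W_\tau$, so $\partial_x\vec w=A(x)\vec w$ for a polynomial matrix $A$. Hence
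\[\Delta=\det\big(w_r(\omega^kz)\big)_{0\le r,k<p}\]
satisfies $\partial_x\Delta=(\operatorname{tr}A)\Delta$. On the other hand $\sum_kV(\omega^kz)=0$, so
\[\Delta=z^{\delta}\big(c+O(z^{-1})\big),\qquad \delta=\sum_r(d_r-r),\]
where $c$ is a nonzero multiple of a Vandermonde determinant. Thus the polynomial $\operatorname{tr}A$ equals $(\delta/p)x^{-1}$ plus lower terms, which forces $\delta=0$. So $d_r=r$ for all $r$, and $\tau\in\M$ by (A).

If $\tau\in\M$, the KP bilinear identity gives \eqref{h} with $h=\tau([z^{-1}])$. If $\tau\notin\M$ and $h\ne0$, some element of $W_\tau$ has degree $-1-\deg h$. Its Laurent factor pairs nontrivially with $h$, so \eqref{h} fails.
\end{proof}

The second criterion is a finite system of differential equations.

\begin{theorem}\label{finite}
Let $V$ have any degree, and let $\tau(0)=1$. Then $\tau\in\M$ if and only if
\[\partial_p\tau=L_{-p}\tau=L_{2p}\tau=0\qquad\text{and}\qquad E_{ij}=0\ \text{ for } i+j\le3p+1 .\]
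\end{theorem}
\begin{proof}
Necessity follows from (B) and \eqref{vir}. For sufficiency, note that $[L_{2p},L_{-p}]=3pL_p$ gives $L_p\tau=0$. We show that $L_p$ and $L_{2p}$ produce the remaining KP equations.

\emph{Step 1: the action on equations.}
Let $\mathcal R$ be the polynomial ring in the derivatives $F_\alpha=\partial^\alpha F$, $\alpha\neq0$. Let $\mathcal I$ be the differential ideal generated by the $E_{ij}$. Each use of \eqref{E} lowers the number of indices different from $1$ in a derivative. So every element of $\mathcal R$ reduces modulo $\mathcal I$ to a polynomial in the $\partial_1^rF_k$. These are free by (B). Hence $\mathcal I$ consists exactly of the elements that vanish at $t=0$ on all $\tau$ functions.

For $m\ge1$ define a derivation $\LL_m$ of $\mathcal R$, of weight $m$, by
\[\LL_mF_\alpha=\partial^\alpha\Big(\sum_kkt_kF_{k+m}+\frac12\sum_{i+j=m}(F_{ij}+F_iF_j)\Big),\]
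where the explicit $t_k$ are set to zero after differentiation. This is the variation of the jet of $F$ at $0$ under the operator $L_m$ with $V=0$. That operator is an additional symmetry of KP. Its flow preserves polynomial $\tau$ functions, and these realize every finite jet of a $\tau$ function. Therefore $\LL_m\mathcal I\subset\mathcal I$.

If $L_m\tau=0$, then differentiating $\tau^{-1}L_m\tau=0$ shows that, on $\tau$,
\[\LL_mE=-\sum_kkT_k\,\partial_{k+m}E\]
for $E=F_\alpha$. Both sides are derivations, so this holds for every $E\in\mathcal R$. Thus, for $m=p$ and $m=2p$, if $E$ vanishes identically on $\tau$ then so does $\LL_mE$.

\emph{Step 2: a linear system.}
Let $n\ge3p+2$. Assume that $E_{ij}$ vanishes on $\tau$ for $i+j<n$, and let $\mathcal J$ be the differential ideal generated by these $E_{ij}$. An element of $\mathcal I$ of weight $n$ is congruent modulo $\mathcal J$ to a linear combination of the $E_{i,n-i}$. Elements of $\mathcal J$ of weight $n$ have no terms linear in second derivatives, so the combination can be read off from such terms.

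The part of $\LL_mF_{ij}$ linear in second derivatives is $iF_{i+m,j}+jF_{i,j+m}$. The dots in \eqref{E} contribute no such terms. Hence, for $i+j=n-m$,
\[\LL_mE_{ij}\equiv(i+m)E_{i+m,j}+(j+m)E_{i,j+m}-(1+m)E_{1+m,n-m-1}\pmod{\mathcal J}.\]
Let $b_i\in\C[[t]]$ be the value of $E_{i,n-i}$ on $\tau$, so that $b_1=0$. By Step 1, for $m=p$ and $m=2p$,
\begin{equation}\label{lin}
(i+m)b_{i+m}+(n-i)b_i=c_m\qquad(1\le i\le n-m-1),
\end{equation}
with $c_m$ independent of $i$.

\emph{Step 3: its solutions.}
A sequence independent of $i$ solves \eqref{lin}. So $\beta_i=b_i-c_p/(n+p)$ solves it too, with right sides $0$ for $m=p$ and some $c$ for $m=2p$. For $1\le i\le n-2p-1$, the equations with $m=p$ give
\[(i+2p)\beta_{i+2p}=-(n-i-p)\beta_{i+p},\qquad (n-i)\beta_i=-(i+p)\beta_{i+p}.\]
Adding them, we get $c=-n\beta_{i+p}$. So $\beta_k=-c/n$ for $p+1\le k\le n-p-1$.

This range contains $p+1,\dots,2p+1$. The equation with $m=p$ and $i=p+1$ now gives $c=0$. Thus $\beta$ vanishes at $p+1$ consecutive indices, and the equations with $m=p$ make it vanish everywhere. Since $b_1=0$, all $b_i$ vanish. Induction on $n$ and (B) complete the proof.
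\end{proof}

The following example shows that the order of growth of the bound is correct.

\begin{example}\label{sharp}
Let $p\ge7$, $r=\lfloor(p-1)/2\rfloor$ and $V=z^{p+1}$. Take $\sigma\in\M$, which exists by \cite{AvM}, and put $F=\log\sigma$. Obtain $\tau$ from $\sigma$ by the substitution
\[t_n\mapsto2t_n\ \ (n\equiv r),\qquad t_n\mapsto t_n/2\ \ (n\equiv-r)\pmod p .\]
It commutes with every $L_{kp}$, so $\tau$ satisfies all of \eqref{vir}. The equations $E_{ij}=0$ with $i+j\le r$ involve only $\partial_1,\dots,\partial_{r-1}$, so they also hold for $\tau$.

However, the value of $E_{2,r-1}$ on $\tau$ is $-F_{1r}/r$ at the rescaled times. This is nonzero, because the string equation gives $(p+1)F_1=-\frac12\sum_{i+j=p}ijt_it_j$ when $t_k=0$ for all $k>p$. Hence $3p+1$ cannot be replaced by $\lfloor(p-1)/2\rfloor$, even if all Virasoro constraints are imposed.
\end{example}

\sect{Precise condition on a superposition of tau functions}

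Give $\M$ the topology of coefficientwise convergence. A \emph{superposition} is a series
\[f=\int_K\sigma\,d\mu(\sigma),\]
where $K\subset\M$ is compact and $\mu$ is a complex Borel measure on $K$. Superpositions form a vector space $\V$ of vacuum vectors. It contains all finite linear combinations of elements of $\M$. By Cauchy's formula, it also contains their derivatives of every order along holomorphic families.

We first recall the analytic facts that we need \cite{LR,Si}. A Laurent series in $z^{-1}$ is \emph{summable in the direction} $\theta$ if it is the Gevrey asymptotic expansion, of order $1/N$, of a holomorphic function on a sector at infinity that is bisected by $\arg z=\theta$ and has opening greater than $\pi/N$. By Watson's lemma this function, the sum, is unique. Summation is an injective algebra homomorphism. We apply it to each Taylor coefficient in $t$, keeping explicit exponentials and powers of $z$ as factors.

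Consider a system
\begin{equation}\label{ode}
\frac{dy}{dz}=z^{N-1}A(z)y,
\end{equation}
where $A$ is holomorphic at $\infty$ and $A(\infty)$ has distinct eigenvalues $N\lambda_1,\dots,N\lambda_p$. Then the following hold.
\begin{itemize}
\item The formal solution with exponential part $\exp(\lambda_kz^N+\cdots)$ is summable in every direction $\theta$ in which no $(\lambda_l-\lambda_k)e^{iN\theta}$ is a negative real number. Its sum is a solution.
\item The sum changes only when $\theta$ crosses an excluded direction. There it jumps by a constant linear combination of the sums with the corresponding indices $l$.
\item If $A(\infty)$ is fixed and $A$ depends holomorphically on parameters, then so do the sums and the constants. The asymptotic expansions are uniform on compact sets of parameters.
\end{itemize}

Call $\theta\in\mathbb R$ \emph{singular} if
\[a_N(\eta^N-1)e^{iN\theta}<0\]
for some $\eta=\omega^k$ with $0<k<p$. We put $\arg\eta=2\pi k/p$. Since $\gcd(N,p)=1$ and no three points of a circle are collinear, $\theta$ determines $\eta$. For the same reason, $\theta+\arg\eta$ is not singular.

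\begin{lemma}\label{stokes}
For $f\in\V$ and nonsingular $\theta$, the wave function $\Psi_f$ is summable in the direction $\theta$. The Taylor coefficients of its sum $\Phi_{f,\theta}$ are entire functions of $x$, and $\Phi_{f,\theta}$ does not change between consecutive singular directions. For each singular $\theta$ there is a linear operator $S_\theta$ on $\V$ such that
\begin{equation}\label{jump}
\Phi_{f,\theta+0}-\Phi_{f,\theta-0}=\Phi_{S_\theta f,\;\theta+\arg\eta}.
\end{equation}
Every $\sigma\in\M$ is an eigenvector of $S_\theta$.
\end{lemma}
\begin{proof}
Let $\sigma\in\M$. By (A) and Lemma~\ref{stable}, $W_\sigma$ has the $\C[x]$-basis $\psi_0,\dots,\psi_{p-1}$. Expand $\partial_x\psi_j$, or a fixed Taylor coefficient of $\Psi_\sigma$, in this basis by cancelling leading terms. Since the $\psi_j$ are monic, we obtain polynomials in $x$ of bounded degree, whose coefficients are polynomials in finitely many Taylor coefficients of $\sigma$.

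In particular $\vec\psi$ solves a linear system in $x$ with polynomial coefficients, so all its sums are entire in $x$. The degree of $\partial_x\psi_j$ is $j+q$. Therefore $y_j=z^{-j}\psi_j$ solves a system \eqref{ode} in which $A(\infty)$ is $Na_N$ times the matrix of the $p$-cycle $j\mapsto j+q$. Its eigenvalues are distinct, and the $p$ formal solutions come from $\vec\psi(\omega^kz)$. The facts above now give the lemma for $f=\sigma$, with $S_\theta\sigma=s_\theta(\sigma)\sigma$ for a continuous function $s_\theta$ on $\M$. The expansions are uniform for $\sigma$ in a compact set.

For $f=\int\sigma\,d\mu$, put
\[\Phi_{f,\theta}=\int\Phi_{\sigma,\theta}\,d\mu,\qquad S_\theta f=\int s_\theta(\sigma)\,\sigma\,d\mu .\]
Then \eqref{jump} holds, and $\Phi_{f,\theta}$ has the expansion $\Psi_f$ on the same sectors as before. After division by $e^{V(z)}$, the jumps are exponentially small of order $N$ on the overlaps of these sectors. By the Ramis--Sibuya theorem \cite{LR}, the expansions are Gevrey of order $1/N$. So $\Phi_{f,\theta}$ is the sum of $\Psi_f$ and depends only on $f$. By \eqref{jump}, the same is true of $S_\theta f$.
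\end{proof}

The next lemma turns one bilinear equation into another that involves two different sheets.

\begin{lemma}\label{deriv}
Let $B$ be a polynomial in the $D_n$, and let $f,g\in\V$ satisfy $B\,\Psi_f(z)\cdot\Psi_g(z)=0$. Then, for each singular $\theta$ and $S=S_\theta$,
\[B\,\Psi_{Sf}(\eta z)\cdot\Psi_g(z)+B\,\Psi_f(z)\cdot\Psi_{Sg}(\eta z)=0 .\]
\end{lemma}
\begin{proof}
The hypothesis holds for the sums in both directions $\theta\pm0$. Subtract the two identities. Writing $J_f,J_g$ for the jumps \eqref{jump}, we get
\[B\,J_f\cdot\Phi_{g,\theta-0}+B\,\Phi_{f,\theta-0}\cdot J_g+B\,J_f\cdot J_g=0 .\]
On the ray $\arg z=\theta$, the jumps have the expansions $\Psi_{Sf}(\eta z)$ and $\Psi_{Sg}(\eta z)$. Divide by $e^{V(z)+V(\eta z)}$. Each Taylor coefficient of the last term is then exponentially small on this ray. Taking asymptotic expansions gives the assertion.
\end{proof}

\begin{lemma}\label{const}
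Let $\tau,g\in\V$ with $\tau(0)=1$. If $c=g/\tau$ is independent of $t_1$, then $c$ is a constant.
\end{lemma}
\begin{proof}
Put $\tilde c(z)=c(t-[z^{-1}])$. Then $\Psi_g=\tilde c\,\Psi_\tau$ and $\partial_1\tilde c=0$, so $D_1\Psi_\tau\cdot\Psi_g=0$. For a singular $\theta$, Lemma~\ref{deriv} gives
\[D_1\,\Psi_\tau(z)\cdot U=0,\qquad U=\Psi_{Sg}(\eta z)-\tilde c(z)\,\Psi_{S\tau}(\eta z).\]
Apart from its exponential and the factor $z^{(1-p)/2}$, $U$ is a series in $z^{-1}$ over $\C[[t]]$. If it had a nonzero leading coefficient $u$, then $D_1\Psi_\tau\cdot U$ would have the leading coefficient $(1-\eta)\tau u\ne0$. So $U=0$, that is,
\[\Psi_{Sg}(\eta z)\,\Psi_\tau(z)=\Psi_g(z)\,\Psi_{S\tau}(\eta z).\]
Sum this identity in the direction $\theta-0$ and use \eqref{jump}. The result is
\[\Phi_{g,\theta+0}\,\Phi_{\tau,\theta-0}=\Phi_{g,\theta-0}\,\Phi_{\tau,\theta+0}.\]

Hence $\Phi_{g,\theta}/\Phi_{\tau,\theta}$, a series in $t$ with coefficients meromorphic in $x$, is the same for all nonsingular $\theta$. The directions $\theta$ and $\theta+2\pi/p$ give the same ray in the $x$-plane. Comparing the two expansions on this ray, we obtain $\tilde c(z)=\tilde c(\omega z)$.

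Suppose that $c$ is not constant, and let $n$ be least with $\partial_nc\ne0$. Then
\[\tilde c(z)=c-z^{-n}\,\partial_nc/n+O(z^{-n-1}),\]
so $\omega^n=1$ and $p\mid n$. But $\partial_{kp}c=0$ for all $k$ by \eqref{vir}. This is a contradiction.
\end{proof}

\begin{lemma}\label{liou}
Let $\tau,f\in\V$ be eigenvectors of every $S_\theta$, with the same eigenvalues, and let $\tau(0)=1$. Then
\[W_f\subset\C[x]\psi_0+\dots+\C[x]\psi_{p-1},\]
where the $\psi_j$ are those of $\tau$.
\end{lemma}
\begin{proof}
Take $w_0,\dots,w_{p-1}\in W_\tau+W_f$, and let $w_{r,\theta}$ be the sum of $w_r$ in the direction $\theta$. For generic $\theta$, consider the entire function
\[\Delta_\theta(x)=\det\big(w_{r,\,\theta+2\pi k/p}(x)\big)_{0\le r,k<p}.\]
Increasing a direction by $2\pi$ changes a column at most by a sign. So by \eqref{jump} and the hypothesis, when $\theta$ crosses an exceptional value, column $k$ changes at most by a constant multiple of a column $l$ with
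\[\operatorname{Re}\,a_N(\omega^le^{i\theta})^N<\operatorname{Re}\,a_N(\omega^ke^{i\theta})^N .\]
Such a change is unipotent, so $\Delta_\theta$ is independent of $\theta$.

In every direction, $\Delta_\theta$ has the expansion $\det(w_r(\omega^kz))$. The exponentials cancel there, since $\sum_kV(\omega^kz)=0$. By Liouville's theorem $\Delta_\theta$ is a polynomial in $x$, and so this formal determinant is a polynomial in $x$.

For $w_r=\psi_r$ the formal determinant has a nonzero leading term of order $z^0$, as in the proof of Theorem~\ref{fermi}. It is therefore a nonzero constant. For $w\in W_f$, Cramer's rule now solves the equations $w(\omega^kz)=\sum_rc_r\psi_r(\omega^kz)$, $0\le k<p$, with $c_r\in\C[x]$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
At any $(p,q)$ point, let $\tau$ be a superposition with $\tau(0)=1$. The following are equivalent.
\begin{enumerate}
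\item[(i)] $\tau$ satisfies the KP equation \eqref{KP}.
\item[(ii)] $\tau$ is an eigenvector of every Stokes operator $S_\theta$.
\item[(iii)] $\tau\in\M$, that is, $\tau$ is a $\tau$ function of the whole $p$-reduced KP hierarchy and satisfies the string equation.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). The equation \eqref{KP} is preserved by the shift $t\mapsto t-[z^{-1}]$ and by multiplication with the exponential of a linear function of $t$. Hence $\phi(D)\,\Psi_\tau(z)\cdot\Psi_\tau(z)=0$.

Fix a singular $\theta$, and put $g=S_\theta\tau$ and $w=\eta z$. Since $\phi$ is even, Lemma~\ref{deriv} gives $\phi(D)\,\Psi_\tau(z)\cdot\Psi_g(w)=0$. Removing the exponentials, we obtain
\begin{equation}\label{key}
\phi(D+k)\ \tau(t-[z^{-1}])\cdot g(t-[w^{-1}])=0,\qquad k_n=z^n-w^n .
\end{equation}
Now
\[\phi(k)=k_1^4+3k_2^2-4k_1k_3=0,\qquad 4(k_1^3-k_3)=-12zw(z-w).\]
Therefore
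\[\phi(D+k)=-12\eta(1-\eta)z^3D_1+O(z^2).\]
The coefficient of $z^3$ in \eqref{key} gives $D_1\tau\cdot g=0$, so $g/\tau$ is independent of $t_1$. By Lemma~\ref{const} it is a constant. This proves (ii).

Assume (ii). Lemma~\ref{liou} with $f=\tau$ gives $W_\tau\subset\sum_{j<p}\C[x]\psi_j$. The degrees of the $\psi_j$ are nonnegative and distinct modulo $p$, so $W_\tau$ has no nonzero element of negative degree. By (A), $\tau$ is a KP $\tau$ function. It satisfies the reduction and the string equation by linearity. This proves (iii).

Finally, (iii) implies (i) by (B).
\end{proof}

The nonlinear condition cannot be omitted.

\begin{corollary}\label{cor}
Distinct elements of $\M$ are linearly independent. Let $\sigma_1,\dots,\sigma_m\in\M$ be distinct, with $m\ge2$, and let $c_1,\dots,c_m$ be nonzero numbers with sum $1$. Then $\sum c_i\sigma_i$ is a vacuum vector that does not satisfy the KP equation.
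\end{corollary}
\begin{proof}
If two elements of $\M$ have the same eigenvalues under all $S_\theta$, then Lemma~\ref{liou} shows that they have the same space $W$. They coincide by (A). So the $\sigma_i$ are joint eigenvectors with pairwise different systems of eigenvalues. They are therefore linearly independent, and $\sum c_i\sigma_i$ is not a joint eigenvector. Now apply Theorem~\ref{main}.
\end{proof}

\begin{example}
Take $(p,q)=(2,3)$ and $V=\frac45z^5$. On the $t_1$-axis the string equation reads $4F_3+t_1^2/2=0$. Together with $E_{22}=0$, it shows that $u=-F_{11}$ satisfies
\[u''=6u^2+t_1 .\]
The set $\M$ is the two-parameter family of solutions of this first Painlev\'e equation \cite{Mo}. The average of two different members satisfies all the constraints \eqref{W}. By Corollary~\ref{cor}, it violates the KdV equation. So the constraints alone do not imply integrability, even for $p=2$.
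\end{example}

For $p\ge9$, the series in Example~\ref{sharp} satisfies \eqref{KP} and all the Virasoro constraints, but it is not a $\tau$ function. Thus Theorem~\ref{main} does not follow from the Virasoro constraints alone.

\sect{Conclusions}

The constraints of \cite{FKN2,AvM,vdL,Liu} are necessary for a series to be a $p$-reduced $\tau$ function satisfying the string equation. We have shown how to complete them to an equivalence at every $(p,q)$ point. For formal series, it suffices to add one linear equation \eqref{h}, or the KP equations of weight at most $3p+1$. For compactly supported superpositions, it suffices to add the KP equation, whatever the values of $p$ and $q$.

We do not know whether Theorem~\ref{main} holds for every formal vacuum vector. Our proof uses the superposition hypothesis only to obtain Lemma~\ref{stokes}, so it applies to any space of vacuum vectors for which that lemma holds. It would also be natural to look for analogous criteria for the BKP hierarchy and for the Drinfeld--Sokolov hierarchies of types $D$ and $E$.

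\end{document}
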